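# A shifted Gaussian weight and a short proof of Lipschitz stability for the Moore–Gibson–Thompson inverse problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the two-sided Lipschitz stability theorem of Arancibia, Lecaros, Mercado and Zamorano for the damping coefficient of the Moore–Gibson–Thompson equation. We centre the usual Gaussian weight at time $s^{-1/2}$ instead of $0$, where $s$ is the large parameter. The unknown then appears with the right sign as the initial term of a single multiplier identity. No Carleman, observability or hidden regularity theorem is quoted.

## 1. The result

Let $\Omega\subset\mathbb R^N$ be bounded and open, with smooth boundary $\Gamma$ and outer normal $n$. Let $\Gamma_0\subset\Gamma$ be relatively open. Put $Q=\Omega\times(0,T)$, $\Sigma=\Gamma\times(0,T)$ and $\Sigma_0=\Gamma_0\times(0,T)$. Functions are real valued, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

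Fix $b>0$ and $c\in\mathbb R$. For $\alpha\in L^\infty(\Omega)$, let $u(\alpha)$ solve
$$
L_\alpha u:=u_{ttt}+\alpha u_{tt}-c^2\Delta u-b\Delta u_t=f,\qquad (u,u_t,u_{tt})|_{t=0}=(u_0,u_1,u_2).
$$
The source, the initial data and the Dirichlet data do not depend on $\alpha$.

The only fact we quote about this equation is the well-posedness that defines $u(\alpha)$ [KL, Theorem 2.2].

> **(W)** For $f\in L^2(Q)$, initial data in $(H^2\cap H^1_0)\times H^1_0\times L^2$ and zero Dirichlet data, there is a unique solution in
> $$\mathcal X=C([0,T];H^2\cap H_0^1)\cap C^1([0,T];H_0^1)\cap C^2([0,T];L^2).$$

We also allow nonzero Dirichlet data. In that case a reference solution $u(\alpha_2)$ with $\partial_t^2u(\alpha_2)\in L^2(Q)$ is given, and $u(\alpha_1)$ is the solution with $u(\alpha_1)-u(\alpha_2)\in\mathcal X$. It exists and is unique by (W).

**Theorem 1.** *Suppose that, for some $x_0\in\mathbb R^N$,*
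$$
\Gamma_0\supset\{x\in\Gamma:(x-x_0)\cdot n\ge0\},\qquad \sqrt b\,T>\sup_{x\in\Omega}|x-x_0|. \tag{1}
$$
*Suppose that $u=u(\alpha_2)$ satisfies $u_{tt}\in H^1(0,T;L^2(\Omega))$ and, for some $g\in L^2(0,T)$,*
$$
|u_{ttt}(x,t)|\le g(t)\,|u_2(x)|\quad\text{a.e. in }Q. \tag{2}
$$
*Then for every $M>0$ there is $C>0$ such that, whenever $\|\alpha_1\|_{L^\infty}\le M$,*
$$
C^{-1}\|(\alpha_1-\alpha_2)u_2\|^2\le\|\partial_nu(\alpha_1)-\partial_nu(\alpha_2)\|^2_{H^2(0,T;L^2(\Gamma_0))}\le C\|(\alpha_1-\alpha_2)u_2\|^2 .
$$

The main theorem of [ALMZ] assumes
$$
u(\alpha_2)\in H^3(0,T;L^\infty(\Omega)),\qquad |u_2|\ge\eta>0\ \text{ a.e.} \tag{3}
$$
These hypotheses give (2) with $g(t)=\|u_{ttt}(t)\|_{L^\infty}/\eta$, and they give $u_2\in L^\infty$. So Theorem 1 yields the conclusion of [ALMZ, Theorem 2.1]:
$$
C^{-1}\|\alpha_1-\alpha_2\|^2\le\|\partial_nu(\alpha_1)-\partial_nu(\alpha_2)\|^2_{H^2(0,T;L^2(\Gamma_0))}\le C\|\alpha_1-\alpha_2\|^2 . \tag{4}
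$$
The proof in [ALMZ] takes $b=1$, and the time condition is printed there without the factor $\sqrt b$. Section 5 covers the printed statement for every $b$ and shows that the factor cannot be dropped from (1).

### Previous proofs

The use of Carleman estimates for such problems goes back to Bukhgeim and Klibanov [BK]. Liu and Triggiani [LT] obtained uniqueness and stability for this equation under stronger hypotheses. They used the decomposition of [MMT], based on the variable $u_t+(c^2/b)u$, which we also use.

The proof of (4) in [ALMZ] derives a Carleman estimate for $L_\alpha$ from the wave estimate of Baudouin, de Buhan and Ervedoza [BBE1]. It also needs energy and trace estimates for $L_\alpha$. The most recent treatment I know, by Apraiz, Lecaros and Zamorano [ALZ], obtains a two-sided estimate by combining the wave estimate of [BBE1] with a weighted ODE inequality. The imported wave estimate itself takes three steps:

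1. a Carleman estimate on $(-T,T)$, to be applied after reflection in time;
2. a cut-off and a weighted energy argument, to deal with $t=\pm T$;
3. a further weighted identity, to reach the velocity at $t=0$.

For the wave equation, Huang, Imanuvilov and Yamamoto [HIY] replaced step 2 by the ordinary energy estimate, and we follow them in this. They still quote step 1 and carry out step 3.

### What is new

We use the weight
$$
\omega(x,t)=\exp\Big(s|x-x_0|^2-\beta\big(\sqrt s\,t-1\big)^2\Big).
$$
Quadratic weights centred at a fixed time are classical, as is the conjugation used below; see [LRS] and [BBE2, Section 2]. The new point, which I have not found elsewhere, is to centre the weight at $t=s^{-1/2}$. This produces a positive initial term of size $s^{-1/2}$, which dominates the source term, of size $s^{-1}$. The only cost is that the weight decreases in time up to a factor $e$, rather than exactly.

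As a result, the reflection and step 3 disappear. Without step 3 we need no weighted bound on the solution or its spatial gradient, so we can choose the multiplier to cancel the gradient terms. What remains of the Carleman argument is the one computation in Lemma 2. No estimate for the third-order operator is needed.

The proof also removes the assumptions $N\in\{2,3\}$, $\alpha_j\ge c^2/b$ and $x_0\notin\Omega$ of [ALMZ], and it allows $u_2$ to vanish.

## 2. One weighted inequality

Write $\Box=\partial_t^2-\Delta$. For regular $v$ vanishing on $\Sigma$ and a vector field $m\in C^1(\overline\Omega)$, integration by parts gives the usual multiplier identities (cf. [L]):
$$
\begin{aligned}
\int_\Omega \Box v\;v_t&=\frac12\frac d{dt}\int_\Omega(v_t^2+|\nabla v|^2),\\
\int_\Omega \Box v\;v&=\frac d{dt}\int_\Omega v_tv-\int_\Omega(v_t^2-|\nabla v|^2),\\
\int_\Omega \Box v\;m\cdot\nabla v&=\frac d{dt}\int_\Omega v_t\,m\cdot\nabla v-\frac12\int_\Gamma (m\cdot n)|\partial_nv|^2\\
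&\quad+\int_\Omega\Big[\frac{\operatorname{div}m}2(v_t^2-|\nabla v|^2)+\sum_{i,j}\partial_im_j\,\partial_iv\,\partial_jv\Big].
\end{aligned}\tag{5}
$$

Let $\mathcal W$ be the space of $w\in C([0,T];H_0^1)\cap C^1([0,T];L^2)$ with $\Box w\in L^2(Q)$ and $w(0)=0$. For $w\in\mathcal W$ put
$$
h=w_t(0),\qquad E(t)=\|w_t(t)\|^2+\|\nabla w(t)\|^2 .
$$
For regular $w$, the third identity with $m=n$ on $\Gamma$ gives
$$
\|\partial_nw\|_{L^2(\Sigma)}^2\le C\Big(\max_{[0,T]}E+\|\Box w\|^2_{L^2(Q)}\Big). \tag{6}
$$

For general $w\in\mathcal W$, let $\Pi_j$ be the projection onto the first $j$ Dirichlet eigenfunctions. It commutes with $\Box$. Thus $\Pi_jw$ is smooth in $x$ and $H^2$ in $t$, and it tends to $w$ in the norm defined by the right side of (6). Hence $\partial_nw:=\lim_j\partial_n\Pi_jw$ exists in $L^2(\Sigma)$. Both (6) and the energy identity extend to $\mathcal W$, and it suffices to prove the next lemma for regular $w$.

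**Lemma 2.** *Let $0<\beta<1$ and $s\ge1$. Put $\tau=t-s^{-1/2}$ and $\omega=e^{s(|x|^2-\beta\tau^2)}$, and assume $\omega(\cdot,T)\le1$ in $\Omega$. Then every $w\in\mathcal W$ satisfies*
$$
\frac\beta{\sqrt s}\int_\Omega\omega(\cdot,0)h^2+(1-\beta)\int_Q\omega w_t^2
\le\frac1{2s}\int_Q\omega|\Box w|^2+\int_\Sigma\omega\,(x\cdot n)|\partial_nw|^2+Cs^2\max_{[0,T]}E, \tag{7}
$$
*where $C$ depends only on $\Omega$ and $T$.*

**Proof.** Set
$$
v=\sqrt\omega\,w,\qquad F=\sqrt\omega\,\Box w,\qquad p=|x|^2-\beta^2\tau^2,\qquad \mu=\tfrac{N+\beta}2-1,
$$
$$
Pv=\Box v-s^2pv,\qquad Av=\beta\tau v_t+x\cdot\nabla v+\mu v .
$$
Since $\sqrt\omega\,w_t=(\partial_t+s\beta\tau)v$ and $\sqrt\omega\,\nabla w=(\nabla-sx)v$, we have
$$
F=(\partial_t+s\beta\tau)^2v-(\nabla-sx)\cdot(\nabla-sx)v=Pv+2sAv+2sv. \tag{8}
$$

We compute $\int_\Omega Pv\,Av$. Add the identities (5), with $m=x$, after multiplying them by $\beta\tau$, $\mu$ and $1$. Apart from a total time derivative and the boundary term, the coefficients are
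$$
-\tfrac\beta2-\mu+\tfrac N2=1-\beta\quad\text{for }v_t^2,\qquad
-\tfrac\beta2+\mu-\tfrac N2+1=0\quad\text{for }|\nabla v|^2 .
$$
For the potential term, integration by parts gives
$$
-\int_\Omega pv\,Av=-\frac d{dt}\int_\Omega\frac{\beta\tau}2pv^2+\int_\Omega\Big(p+\frac{\beta\tau p_t+x\cdot\nabla p}2\Big)v^2,
$$
and the last bracket equals $2p+(1-\beta)\beta^2\tau^2$. Therefore
$$
\int_\Omega Pv\,Av=H'(t)+\int_\Omega\Big[(1-\beta)\big(v_t^2+(s\beta\tau v)^2\big)+2s^2pv^2\Big]-\frac12\int_\Gamma\omega\,(x\cdot n)|\partial_nw|^2, \tag{9}
$$
where
$$
H(t)=\int_\Omega\Big[\frac{\beta\tau}2\big(v_t^2+|\nabla v|^2-s^2pv^2\big)+v_t\,(x\cdot\nabla v+\mu v)\Big].
$$

At $t=0$ we have $v=0$, $v_t=\sqrt\omega\,h$ and $\tau=-s^{-1/2}$. This is where the shift is used:
$$
-H(0)=\frac\beta{2\sqrt s}\int_\Omega\omega(\cdot,0)h^2 .
$$
At $t=T$, the bound $\omega\le1$ and Poincaré's inequality give $|H(T)|\le Cs^2E(T)$.

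The other terms are handled by three pointwise inequalities:
$$
\begin{gathered}
Pv\,Av=(F-2sv)Av-2s(Av)^2\le\frac{(F-2sv)^2}{8s}\le\frac{F^2}{4s}+sv^2,\\
v_t^2+(s\beta\tau v)^2\ge\tfrac12(v_t+s\beta\tau v)^2=\tfrac12\omega w_t^2,\\
(2s^2p-s)v^2\ge s(2\log\omega-1)\,\omega w^2\ge-2sw^2 .
\end{gathered}
$$
The first uses (8). The third uses $sp\ge\log\omega$, which holds because $\beta^2\le\beta$, and the bound $(2r-1)e^r\ge-2$ for all real $r$.

Integrate (9) over $(0,T)$, insert these inequalities and multiply by $2$. The remainder is $4s\int_Qw^2-2H(T)$, which is at most $Cs^2\max E$. This is (7). ∎

## 3. Recovering the initial velocity

**Proposition 3.** *Assume (1) with $b=1$. Let $K>0$ and $g\in L^2(0,T)$. There is $C>0$ such that every $w\in\mathcal W$ with*
$$
|\Box w(x,t)|^2\le K\Big(w_t(x,t)^2+\int_0^tw_t(x,r)^2\,dr+g(t)^2h(x)^2\Big)\quad\text{a.e. in }Q \tag{10}
$$
*satisfies $C^{-1}\|h\|^2\le\|\partial_nw\|^2_{L^2(\Sigma_0)}\le C\|h\|^2$.*

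**Proof.** Constants are independent of $w$, and only $C_s$ depends on $s$.

*Upper bound.* The energy identity and (10) give
$$
E(t)=\|h\|^2+2\int_0^t\!\!\int_\Omega w_t\,\Box w\le C\|h\|^2+C\int_0^tE .
$$
By Gronwall's lemma,
$$
\max_{[0,T]}E\le C\|h\|^2. \tag{11}
$$
The upper bound follows from (6), (10) and (11).

*Lower bound.* Take $x_0$ as the origin. Choose $\beta\in(0,1)$ with $\beta T^2>\sup_\Omega|x|^2$. Then $\omega(\cdot,T)\le1$ for large $s$, so Lemma 2 applies.

The time factor $e^{-\beta(\sqrt s\,t-1)^2}$ of $\omega$ lies in $[e^{-1},1]$ for $0\le t\le s^{-1/2}$, and it decreases afterwards. Hence
$$
\omega(x,t)\le e\,\omega(x,r)\qquad(0\le r\le t).
$$
Applying this to the last two terms of (10), we get
$$
\frac1{2s}\int_Q\omega|\Box w|^2\le\frac Cs\int_Q\omega w_t^2+\frac Cs\int_\Omega\omega(\cdot,0)h^2 .
$$
For large $s$, this is at most half the left side of (7). We absorb it, use (11), and discard the integral over $\Sigma\setminus\Sigma_0$, where $x\cdot n<0$. In the original coordinates, for all large $s$,
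$$
\int_\Omega e^{s|x-x_0|^2}h^2\le C_s\|\partial_nw\|_{L^2(\Sigma_0)}^2+Cs^{5/2}\|h\|^2. \tag{12}
$$
If $x_0\notin\overline\Omega$, one large value of $s$ finishes the proof.

For arbitrary $x_0$ we use two nearby centres, as in [S]. Since $\Gamma\setminus\Gamma_0$ is compact, (1) also holds at some point $x_1\ne x_0$. Put $\delta=|x_1-x_0|/2$. Every $x$ is at distance at least $\delta$ from one of the two points, so adding the two copies of (12) gives
$$
\big(e^{s\delta^2}-Cs^{5/2}\big)\|h\|^2\le C_s\|\partial_nw\|_{L^2(\Sigma_0)}^2 .
$$
Fix $s$ so large that the bracket is positive. ∎

## 4. Proof of Theorem 1

Put $k=c^2/b$. The change of variable $x\mapsto x/\sqrt b$ reduces us to $b=1$, with
$$
L_\alpha=\Box(\partial_t+k)+(\alpha-k)\partial_t^2 .
$$
Let $q=\alpha_2-\alpha_1$ and $u=u(\alpha_2)$. The difference $z=u(\alpha_1)-u\in\mathcal X$ solves $L_{\alpha_1}z=qu_{tt}$ with zero initial data.

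By (W), there is $y\in\mathcal X$ with $L_{\alpha_1}y=qu_{ttt}$ and initial data $(0,0,qu_2)$. Integrating this equation in time shows that $\int_0^ty$ solves the problem for $z$. Thus $y=z_t$ by uniqueness.

Set $w=y_t+ky$. Then $w(0)=0$ and $h=w_t(0)=qu_2$. Moreover,
$$
\Box w=qu_{ttt}-(\alpha_1-k)y_{tt},\qquad
y_{tt}=w_t-k\int_0^te^{-k(t-r)}w_t(r)\,dr .
$$
The second formula comes from solving $y_{tt}+ky_t=w_t$ with $y_t(0)=0$. By (2), $|qu_{ttt}|\le g|h|$. So $w\in\mathcal W$, and the Cauchy–Schwarz inequality gives (10) with $K$ depending only on $M$, $k$ and $T$. Proposition 3 yields
$$
C^{-1}\|qu_2\|^2\le\|\partial_nw\|_{L^2(\Sigma_0)}^2\le C\|qu_2\|^2. \tag{13}
$$

It remains to compare $\partial_nw$ with the measurement $d=\partial_nz\in C^1([0,T];L^2(\Gamma))$. We have $\partial_n\Pi_jw=(\partial_t+k)\partial_n\Pi_jy$, and $\Pi_jy\to y$ in $C([0,T];H^2)$. Passing to the limit in distributions gives
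$$
d_{tt}+kd_t=\partial_nw,\qquad d(0)=d_t(0)=0 .
$$
This ODE shows that $d\in H^2(0,T;L^2(\Gamma))$. It also shows that $\|d\|_{H^2(0,T;L^2(\Gamma_0))}$ and $\|\partial_nw\|_{L^2(\Sigma_0)}$ are comparable, with constants depending only on $k$ and $T$. Together with (13), this proves the theorem. ∎

## 5. The hypotheses as printed in [ALMZ]

This section is not needed for Theorem 1. The statement in [ALMZ] has $N\in\{2,3\}$, zero Dirichlet data, hypothesis (3), and the time condition $T>\sup_\Omega|x-x_0|$. Its proof is written for $b=1$ and general common Dirichlet data. For $b\ge1$ the printed conditions imply (1), so Theorem 1 gives (4) for zero and nonzero Dirichlet data alike. The following two observations settle $b<1$.

**(a) Zero Dirichlet data are incompatible with (3).** Let $N\le3$ and $u\in\mathcal X\cap H^3(0,T;L^\infty)$. Each $u(t)\in H^2\cap H_0^1$ is continuous on $\overline\Omega$ and vanishes on $\Gamma$. Since $u\in C^2([0,T];L^\infty)$,
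$$
t^{-2}\big(u(2t)-2u(t)+u(0)\big)\to u_2\quad\text{in }L^\infty(\Omega)\text{ as }t\to0 .
$$
So $u_2$ is continuous and vanishes on $\Gamma$, contradicting $|u_2|\ge\eta$. A similar conflict is noted in [ALZ] for the Kelvin–Voigt equation.

Read literally, the printed statement therefore holds vacuously for every $b$. Its content lies in the case of general Dirichlet data, which is why Theorem 1 includes that case. Our weaker hypothesis (2) can also be met with zero Dirichlet data. Take $\alpha_2$ constant, $f=0$, and a separated solution $u=\theta(t)\phi(x)$, where $\phi$ is a Dirichlet eigenfunction and $\theta''(0)\ne0$.

**(b) With general Dirichlet data, the factor $\sqrt b$ is necessary.** Suppose $\sqrt b\,T<1$, and choose $0<\rho<1-\sqrt b\,T$. Let
$$
\Omega=\{\rho/2<|x|<1\},\qquad x_0=0,\qquad \Gamma_0=\{|x|=1\}.
$$
The first condition in (1) holds, and $\sup_\Omega|x-x_0|=1$. Take a constant $\alpha_2>c^2/b$ and the solution $u(\alpha_2)=e^{-\alpha_2t}$, which has $f=0$ and satisfies (3). Let $\alpha_1=\alpha_2+\mathbf 1_{\{|x|<\rho\}}$.

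Define $z$, $w$ and $h$ as in Section 4, without rescaling. Then (10) holds with $\partial_t^2-b\Delta$ in place of $\Box$. Put
$$
\chi=(|x|-\rho-\sqrt b\,t)_+,\qquad E_\chi(t)=\int_\Omega\chi\,(w_t^2+b|\nabla w|^2).
$$
We have $\chi h=0$ and $\chi_t=-\sqrt b\,|\nabla\chi|\le0$. Multiplying by $\chi w_t$ and using (10) gives
$$
E_\chi(t)\le2\int_0^t\!\!\int_\Omega\chi\,w_t(w_{tt}-b\Delta w)\le C\int_0^tE_\chi .
$$
Hence $E_\chi=0$. So $w$, and with it $z$, vanishes for $|x|>\rho+\sqrt b\,T$. The two measurements on $\Sigma_0$ agree although $\alpha_1\ne\alpha_2$.

For any $b<1$ we may take $1<T<b^{-1/2}$ in this example. Then $T>\sup_\Omega|x-x_0|$, yet (4) fails. The example also shows that the time threshold in (1) cannot be lowered by any fixed factor.
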